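\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\oo}{\mathfrak o}
\newcommand{\gs}{\mathfrak g}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bh}{\mathbf h}
\newcommand{\bw}{\mathbf w}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\CG}{\mathcal G}
\newcommand{\CB}{\mathcal B}
\newcommand{\CN}{\mathcal N}
\newcommand{\Nm}{\mathrm N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{Eisenstein Series on Covers of Quasi-Split Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
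We compute the Whittaker coefficients of the Borel Eisenstein series on the $n$-fold cover of a quasi-split simply connected group, over any number field containing the $n$-th roots of unity. For every such group and every $n$, they are multiple Dirichlet series whose $p$-parts at good primes are sums over a highest weight crystal, weighted by Gauss sums. For the unitary groups and the non-split orthogonal groups we evaluate the weights in closed form, as products over the blocks of a Berenstein--Zelevinsky--Littelmann pattern. The formula of Friedberg and Zhang for odd degree covers of split odd orthogonal groups is a special case. We also determine exactly when the $p$-part has the stable, Lie-theoretic form.
\end{abstract}

\section{Introduction}

Let $G$ be a connected reductive group over a number field $F$. Eisenstein series induced from a Borel subgroup exist precisely when $G$ is quasi-split. Their Whittaker coefficients are Euler products, evaluated at almost all places by the Casselman--Shalika formula. Both that formula and the Langlands--Shahidi method apply to all quasi-split groups, among them the unitary groups.

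On a metaplectic cover of degree $n$, the Eisenstein series still have meromorphic continuation \cite{MW}, but their Whittaker coefficients are no longer Eulerian. In rank one they are Kubota's Dirichlet series of Gauss sums. For split groups of type A, Brubaker, Bump and Friedberg \cite{BBF2} showed that they are multiple Dirichlet series with twisted multiplicative coefficients, and that the coefficients at powers of a prime $p$ are sums over a crystal graph. Friedberg and Zhang \cite{FZ} proved the analogous statement, conjectured by Beineke, Brubaker and Frechette \cite{BeBrF}, when $G$ is the split group $SO_{2r+1}$, $n$ is odd, and $F$ contains the $4n$-th roots of unity. For even $n$ they gave a different and more intricate inductive rule.

Later work on this question has concerned split groups. McNamara \cite{Mc1} expanded the local integrals over the infinite crystal, and Brubaker and Friedberg \cite{BF} and Leslie \cite{Le} showed that expansions of this kind need not be supported on a highest weight crystal. Chen \cite{Ch} identified the first Whittaker coefficient with a Weyl group multiple Dirichlet series under a condition on the dual group. Crystal formulas for other classical types were conjectured in \cite{BBCG,CG}. For non-split groups, the closest result is McNamara's formula \cite{Mc2} for the spherical Whittaker function as an average of rational functions over the Weyl group, proved when the residue field contains the $2n$-th roots of unity. Related Hecke operators with unequal parameters are studied algebraically in \cite{SSV}, and for linear quasi-split groups in \cite{FFG}. These works do not describe the individual coefficients, and we know of no earlier crystal description for a non-split group.

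In this paper we remove the hypothesis that $G$ is split. We also allow every $n$, and we ask only that $F$ contain the $n$-th roots of unity, as it must for the cover to exist. Our main result, Theorem~\ref{thm:crystal}, expresses the $p$-part for every quasi-split group, including those of types ${}^2A_r$, ${}^2D_r$, ${}^3D_4$ and ${}^2E_6$, as a sum over the crystal $\CB(\lambda+\rho)$ of the dual relative root system. For unitary and orthogonal groups, Theorem~\ref{thm:BZL} gives a closed formula in terms of decorated patterns, which contains the formula of \cite{FZ}.

Two features of the closed formula are absent from \cite{FZ}. First, the relative root system of an odd unitary group is not reduced, and the multipliable root contributes a product of three Gauss sums. Second, a string of equal entries placed symmetrically in a row receives a weight that depends on its length and on the difference between the two Hecke parameters. Such strings were first singled out in the type D conjecture of Chinta and Gunnells \cite{CG}. Their extra contribution vanishes in the case treated by Friedberg and Zhang. As a further consequence, Theorem~\ref{thm:stable} gives a necessary and sufficient condition for the Lie-theoretic description of \cite{BBF1} to hold. For even covers of split odd orthogonal groups this enlarges the range obtained in \cite{FZ}.

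Our proof does not use the two type A descriptions that are central to \cite{FZ}. We average a Whittaker function over a parahoric subgroup, and let the subgroup move to infinity along a ray in the apartment. The result is a sum over paths that stay in the dominant chamber, and each reflection in a wall of the chamber produces a Gauss sum. For the classical groups, the entries of a pattern are the times at which the path turns. The folding technique comes from Gaussent and Littelmann \cite{GL}, Kapovich and Millson \cite{KM}, and Parkinson, Ram and Schwer \cite{PRS}. Alcove walk formulas for Whittaker functions on linear groups are discussed in \cite{LS}.

As in \cite{FZ}, we exclude a finite set $S$ of places, which here includes those where $G$ ramifies. For the exceptional groups, the factors attached to a path are given by an explicit finite rule, but we do not put them in closed form.

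Section~\ref{sec:groups} describes the covers and carries out the rank one computations. Section~\ref{sec:eis} reduces the Whittaker coefficients to their $p$-parts. Section~\ref{sec:ind} proves an inductive formula, from which the crystal description is deduced in Section~\ref{sec:crystal}. The classical groups are treated in Section~\ref{sec:BZL} and the stable case in Section~\ref{sec:stable}.

\section{Metaplectic Groups}\label{sec:groups}

Let $F$ be a number field containing the group $\bmu_n$ of $n$-th roots of unity, and fix an embedding $\bmu_n\subset\C^\times$. Let $G$ be a quasi-split, simply connected, absolutely almost simple group over $F$, with opposite Borel subgroups $B=TU$ and $TU^-$ and a fixed pinning. Let $Q$ be the Weyl invariant quadratic form on the absolute coroot lattice that equals $1$ on short coroots, and put $B_Q(x,y)=Q(x+y)-Q(x)-Q(y)$. Brylinski and Deligne \cite{BD} attach to $Q$ a central extension of $G(\A)$ by $\bmu_n$, which splits over $G(F)$.

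Let $S$ be a finite set of places containing the archimedean places, those dividing $2n$, and those ramified over $\mathbb Q$ or in the splitting field of $G$. We take $S$ so large that the pinned group $G$ is defined over the ring $\oo_S$ of $S$-integers, the rings of $S$-integers in all subextensions of the splitting field are principal, and the cover splits over $G(\oo_v)$ for $v\notin S$ \cite[\S10]{BD}.

Except in Section~\ref{sec:eis}, we fix $v\notin S$ and identify groups with their $F_v$-points. Let $\oo=\oo_v$, let $\varpi$ be a uniformizer, and let $q=|\oo/\varpi\oo|$, a power of the prime $p$. Put $K=G(\oo)$ and let $\widetilde G$ be the local cover. Write $(\,,\,)$ for the $n$-th Hilbert symbol, and put
\[
\chi(b)=(b,\varpi)\quad(b\in\oo^\times),\qquad \epsilon=(\varpi,\varpi)=\chi(-1).
\]
The cover splits uniquely over unipotent radicals and over pro-$p$ subgroups. By uniqueness, these splittings are compatible with conjugation and with the splitting over $K$. We use all of them without comment.

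\subsection{Root subgroups}

Let $Y$ be the cocharacter lattice of the maximal split subtorus of $T$, and let $V=Y\otimes\mathbb R$. Let $\Phi$ be the system of relative roots $\gamma$ for which $2\gamma$ is not a root, with simple roots $\Delta=\{\alpha_1,\dots,\alpha_r\}$ and Weyl group $W$. The $\alpha_i^\vee$ form a basis of $Y$. For $\gamma\in\Phi$, let $U_\gamma$ be the root subgroup, including the root $\gamma/2$ if there is one. For $\gamma>0$, the group generated by $U_{\pm\gamma}$ is of one of two types.

\emph{Type $SL_2$.} The group is $SL_2(F_\gamma)$, with $F_\gamma/F_v$ unramified of degree $d_\gamma\le3$. We write $x_{\pm\gamma}(a)$ for the elementary matrices and put $U_{\pm\gamma,k}=\{x_{\pm\gamma}(a):\ord a\ge k\}$.

\emph{Type $SU_3$.} This occurs for the long roots when $G$ is $SU_{2r+1}$ at $v$. We put $d_\gamma=1$. The group $U_\gamma$ consists of the matrices
\[
u(x,y)=\begin{pmatrix}1&x&y\\&1&\bar x\\&&1\end{pmatrix},\qquad y+\bar y=x\bar x,
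\]
over the unramified quadratic extension, and $U_{-\gamma}$ consists of their transposes $u^-(x,y)$. The subgroups $U_{\pm\gamma,k}$ are defined by $\ord y\ge k$. Fix a unit $\theta$ of trace zero, and put $x_\gamma(a)=u(0,\theta a)$ and $x_{-\gamma}(a)=u^-(0,\theta^{-1}a)$ for $a\in F_v$. Note that $\gamma(Y)\subset2\Z$ in this case.

For simple $\gamma$ the coordinates come from the pinning. The $x_{\pm\alpha_i}(F_v)$ generate a split group with root system $\Phi$ \cite[Th\'eor\`eme 7.2]{BT}, and we transport the coordinates to the other roots by the standard Weyl group representatives in that group. Put
\[
Q_\gamma=Q(\gamma^\vee)/d_\gamma,\qquad q_{\gamma,k}=[U_{\gamma,k}:U_{\gamma,k+1}],\qquad q_\gamma=q_{\gamma,0}.
\]
In type $SL_2$ we have $q_{\gamma,k}=q^{d_\gamma}$. In type $SU_3$ we have $Q_\gamma=1$, and $q_{\gamma,k}$ is $q^3$ for $k$ even and $q$ for $k$ odd. For $w\in W$, let $q_w$ be the product of the $q_\beta$ over the $\beta>0$ with $w\beta<0$, and let $\dot w\in K$ denote a representative.

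In $\widetilde G$, put $\bw_\gamma(a)=x_\gamma(a)x_{-\gamma}(-a^{-1})x_\gamma(a)$ and $\bh_\gamma(a)=\bw_\gamma(a)\bw_\gamma(-1)$. We use the relations
\begin{align}
\bh_\gamma(a)\bh_\gamma(b)&=(a,b)^{Q(\gamma^\vee)}\,\bh_\gamma(ab)&&(a,b\in F_v^\times),\label{eq:st}\\
[\,y(a),t\,]&=\bigl(a,B_Q(y,\cdot)(t)\bigr)&&(y\in Y,\ a\in F_v^\times,\ t\in T).\label{eq:comm}
\end{align}
Here $B_Q(y,\cdot)$ is regarded as a character of $T$ defined over $F_v$. In type $SL_2$, relation \eqref{eq:st} holds for all $a,b\in F_\gamma^\times$, with the $Q_\gamma$-th power of the Hilbert symbol of $F_\gamma$. These facts reduce to the split case by unramified base change; see \cite[Corollary 3.14, \S12.11]{BD} and \cite[\S2]{Mc2}.

For $\kappa=\sum k_i\alpha_i^\vee$, put $\bs(\kappa)=\bh_{\alpha_1}(\varpi^{k_1})\cdots\bh_{\alpha_r}(\varpi^{k_r})$. Then $\bs(\kappa)\bs(\kappa')=\epsilon^{D(\kappa,\kappa')}\bs(\kappa+\kappa')$, where
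\[
D(\kappa,\kappa')=\sum_iQ(\alpha_i^\vee)k_ik_i'+\sum_{i>j}B_Q(\alpha_i^\vee,\alpha_j^\vee)k_ik_j'.
\]
We record these signs by using monomials $X^\kappa$ that multiply according to
\[
X^\kappa X^{\kappa'}=\epsilon^{D(\kappa,\kappa')}X^{\kappa+\kappa'}.
\]
If $n$ is odd, or if $F$ contains the $2n$-th roots of unity, then $\epsilon=1$ and these are ordinary monomials.

\begin{lemma}\label{lem:sign}
Let $\gamma>0$ and $n\mid kQ(\gamma^\vee)$. Then $X^{k\gamma^\vee}X^\kappa=X^\kappa X^{k\gamma^\vee}=X^{\kappa+k\gamma^\vee}$ for all $\kappa\in Y$, and $\bh_\gamma(\varpi^k)=\bs(k\gamma^\vee)$.
\end{lemma}

\begin{proof}
If $\gamma^\vee=\sum y_i\alpha_i^\vee$, then $y_iQ(\alpha_i^\vee)/Q(\gamma^\vee)$ is the coefficient of $\alpha_i$ in $\gamma$, an integer. Also $B_Q(\alpha_i^\vee,\alpha_j^\vee)$ is divisible by $Q(\alpha_i^\vee)$ and by $Q(\alpha_j^\vee)$. So $Q(\gamma^\vee)$ divides $D(\gamma^\vee,\kappa)$ and $D(\kappa,\gamma^\vee)$, which gives the first claim.

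The second is trivial for simple $\gamma$. Otherwise choose a simple $\alpha$ such that $s_\alpha\gamma$ has smaller height. Computing $\bw_\alpha(1)\bh_\gamma(a)\bw_\alpha(1)^{-1}$ in two ways from Steinberg's relations \cite[Lemma 37]{St} gives
\[
\bh_\gamma(a)=(a,\pm1)^{Q(\gamma^\vee)}\,\bh_\alpha(a^{\alpha(\gamma^\vee)})\,\bh_{s_\alpha\gamma}(a).
\]
For $a=\varpi^k$ the symbol is $1$. Now use induction and the first claim for $s_\alpha\gamma$.
\end{proof}

\subsection{The local coefficients and the rank one sums}

Let $\psi$ be a character of $F_v$ of conductor $\oo$. Define a character $\psi_m$ of $U^-$ by giving its values on the groups $U_{-\alpha_i}$:
\[
x_{-\alpha_i}(a)\mapsto\psi(\Tr m_ia)\ \text{ in type $SL_2$},\qquad u^-(x,y)\mapsto\psi(\Tr m_ix)\ \text{ in type $SU_3$}.
\]
Here $m_i=\varpi^{l_i}m_i^\circ$, with $l_i\ge0$ and $m_i^\circ$ a unit. Define $\mu\in V$ by $\alpha_i(\mu)=l_i+1$ in type $SL_2$ and $\alpha_i(\mu)=2l_i+2$ in type $SU_3$. Thus $\mu=\lambda+\rho$, where $\lambda$ is the dominant coweight given by the $l_i$ and $\rho$ is half the sum of the absolute positive coroots. In both types,
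\begin{equation}\label{eq:cond}
\psi_m\text{ is nontrivial on }U_{-\alpha_i,k}\iff k\le-\alpha_i(\mu).
\end{equation}

Let $\phi$ be the function on $\widetilde G$ supported on $\bmu_nU^-K$ and given there by $\phi(\zeta uk)=\zeta\psi_m(u)$. Put $\bt_\kappa=\bs(-\kappa)^{-1}$, which is a lift of $\varpi^\kappa$. With $U(\oo)$ of volume one, define
\[
H(\kappa;m)=\int_U\phi(\bt_\kappa u)\,du,\qquad \CN(\mu)=\sum_{\kappa\in Y}q^{-\hgt\kappa}H(\kappa;m)X^\kappa,
\]
where $\hgt$ is the height in the absolute coroot lattice. The integrand has compact support, and it vanishes unless all $k_i\ge0$. We call $\CN(\mu)$ the $p$-part. The units $m_i^\circ$ stay fixed and are suppressed from this notation.

Write $\gs(j)=\sum_{b\in(\oo/\varpi)^\times}\chi(b)^j\psi(b/\varpi)$, and let $\Nm$ denote the norm to $F_v$. In type $SL_2$, with $d=d_{\alpha_i}$, put
\begin{align*}
h_\gamma(k)&=\begin{cases}1-q_\gamma^{-1}&\text{if }n\mid kQ_\gamma,\\0&\text{otherwise,}\end{cases}\\
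g_i(k)&=(-1)^{d-1}q^{-d}\,\chi(\Nm m_i^\circ)^{-kQ_{\alpha_i}}\,\gs(kQ_{\alpha_i})^d.
\end{align*}
In type $SU_3$, put
\begin{align*}
h_\gamma(k)&=\begin{cases}1-q^{-3}&\text{if }2n\mid k,\\(-1)^{n+1}(q^{-1}-q^{-2})&\text{if $k/n$ is an odd integer,}\\0&\text{otherwise,}\end{cases}\\
g_i(2j)&=q^{-3}\,\chi(\Nm\theta)^j\,\chi(\Nm m_i^\circ)^{-2j}\,\gs(j)^2\,\gs(2j).
\end{align*}
In both types, $h_\gamma(k)\neq0$ exactly when $k$ is divisible by $n_\gamma=n/\gcd(n,Q_\gamma)$. Closely related rank one integrals are evaluated in \cite{Mc2}. We need them in the following form.

\begin{lemma}\label{lem:rank1}
Let $\gamma>0$ and $k\ge1$. The nontrivial cosets in $U_{\gamma,-k}/U_{\gamma,-k+1}$ have representatives
\[
u=\zeta(u)\,u'\,\bh_\gamma(\varpi^{-k})\,\dot s_\gamma\,u'',
\]
where $\zeta(u)\in\bmu_n$, $u',u''\in U_{-\gamma,k}$, and $\dot s_\gamma\in K$ is a representative of $s_\gamma$ depending on $u$. They satisfy
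\[
\sum_u\zeta(u)=(q_\gamma q_{\gamma,k})^{1/2}h_\gamma(k).
\]
If $\gamma=\alpha_i$ and $\gamma(\kappa)=k+\gamma(\mu)$, then $\sum_u\zeta(u)\,\psi_m(\varpi^\kappa u'\varpi^{-\kappa})=q_\gamma\,g_i(k)$.
\end{lemma}

\begin{proof}
In type $SL_2$, and in type $SU_3$ with $k$ odd, take $u=x_\gamma(a)$ with $a=\varpi^{-k}b^{-1}$ and $b$ a unit. Then
\[
u=x_{-\gamma}(a^{-1})\,\bh_\gamma(a)\bw_\gamma(1)\,x_{-\gamma}(a^{-1}),
\]
and \eqref{eq:st} gives $\zeta(u)=\chi(\Nm b)^{kQ_\gamma}$. The first sum is evaluated by orthogonality. The second, which here arises only in type $SL_2$, is evaluated by the Hasse--Davenport relation.

Now take type $SU_3$ and $k=2j$. Let $t=\bh_\gamma(\varpi^{-j})$ and $u=t\,u(x,y)\,t^{-1}$, with $y$ a unit. Matrix multiplication in $K$ shows that
\[
u(x,y)\in u^-(x',y')\,t_0\,\bw_\gamma(1)\,U_{-\gamma,0},\qquad (x',y')=(\bar x/y,\,1/y),
\]
where $t_0=\mathrm{diag}(c,\bar c/c,1/\bar c)$ and $c=y/\theta$. We have $t\bw_\gamma(1)t^{-1}=\bh_\gamma(\varpi^{-k})\bw_\gamma(1)$, and $B_Q(\gamma^\vee,\cdot)(t_0)=\Nm c$. So \eqref{eq:comm} gives
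\[
\zeta(u)=[t,t_0]\,[t_0,\bh_\gamma(\varpi^{-k})]=\chi(\Nm c)^{j-2j}=\chi(\Nm(\theta y'))^j.
\]
The pair $(x',y')$ runs over the solutions of $\Tr y'=\Nm x'$ in $\mathbb F_{q^2}$ with $y'\ne0$. A given $y'$ occurs $q+1$ times if $\Tr y'\neq0$, and once otherwise. Hence $\sum\zeta(u)$ is $q^3-1$ if $n\mid j$, is $-q(q-1)$ if $n\mid 2j$ but $n\nmid j$, and is $0$ otherwise.

For the second sum, write $\psi_0(a)=\psi(a/\varpi)$, so that the additive character is $\psi_0(\Tr m_i^\circ x')$. Detect the condition $\Tr y'=\Nm x'$ by $q^{-1}\sum_{a\in\mathbb F_q}\psi_0(a\Tr y'-a\Nm x')$. The term $a=0$ vanishes after summing over $x'$. For $a\neq0$, completing the square and the Hasse--Davenport relation give
\begin{align*}
\sum_{x'}\psi_0(\Tr m_i^\circ x'-a\Nm x')&=-q\,\psi_0(\Nm m_i^\circ/a),\\
\sum_{y'\ne0}\chi(\Nm y')^j\psi_0(a\Tr y')&=-\chi(a)^{-2j}\gs(j)^2.
\end{align*}
Summing over $a$ and restoring the factor $\chi(\Nm\theta)^j$ gives $q^3g_i(2j)$.
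\end{proof}

\section{Eisenstein Series and Twisted Multiplicativity}\label{sec:eis}

In this Section we work globally. The arguments follow the split case \cite{BBF2,FZ,BF}. The simple coroots identify $T(F)$ with a product $\prod_iE_i^\times$, with one field for each Galois orbit, and the abelianization of $U^-(F)$ is $\prod_iE_i$. Fix a character $\psi$ of $F\backslash\A$ of conductor $\oo_v$ at each $v\notin S$. A tuple $m$ of nonzero $S$-integers $m_i\in E_i$ defines the character $\psi_m(u)=\psi(\sum_i\Tr m_iu_i)$ of $U^-(\A)$. Its components outside $S$ are of the form considered above.

Let $\widetilde G_S$ be the cover of $G(F_S)$, where $F_S=\prod_{v\in S}F_v$. Let $\A^S$ be the ring of adeles outside $S$, and put $K^S=\prod_{v\notin S}G(\oo_v)$. The rational lift of $\gamma\in G(\oo_S)$ factors as $\iota(\gamma)\gamma^S$ with $\gamma^S\in K^S$, and this defines a homomorphism $\iota\colon G(\oo_S)\to\widetilde G_S$.

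Let $f$ be a smooth vector in a principal series representation of $\widetilde G_S$. More precisely, we assume that $f(\zeta g)=\zeta^{-1}f(g)$ for $\zeta\in\bmu_n$, that $f$ is left invariant under $U(F_S)$ and $\iota(T(\oo_S))$, and that $f(ag)=\prod|a_i|^{2s_i}f(g)$ for $a$ in a lift of an open subgroup of finite index in $T(F_S)$. For $\Re(s_i)$ large, put
\[
E_f(g)=\sum_{\gamma\in B(\oo_S)\backslash G(\oo_S)}f(\iota(\gamma)g),\qquad
W_m(f)=\int_{U^-(\oo_S)\backslash U^-(F_S)}E_f(u)\psi_m(u)\,du.
\]
For $C=(C_i)\in T(F)$ with a lift $\widetilde C\in\widetilde G_S$, write the rational lift of $C$ as $\widetilde C\,\widetilde C^S$. With $\phi^S=\prod_{v\notin S}\phi_v$, define
\[
H(\widetilde C;m)=\int_{U(\A^S)}\phi^S(\widetilde C^Su)\,du,\qquad
\Lambda_{m,\widetilde C}(f)=\prod_i|C_i|^{2s_i}\int_{U^-(F_S)}f(\widetilde C^{-1}u)\psi_m(u)\,du.
\]
The product of these two quantities does not depend on the lift.

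\begin{theorem}\label{thm:global}
We have
\[
W_m(f)=\sum_C\frac{H(\widetilde C;m)\,\Lambda_{m,\widetilde C}(f)}{\prod_i|C_i|^{2s_i}},
\]
where each $C_i$ runs over the nonzero $S$-integers of $E_i$ modulo units. If $C$ and $C'$ are supported at disjoint sets of places outside $S$, and $C'\in\varpi_v^{\kappa'_v}T(\oo_v)$, then
\[
H(\widetilde C\widetilde C';m)=H(\widetilde C;m)\,H(\widetilde C';m)\prod_{v\notin S,\ \kappa_v'\ne0}\chi_v\bigl(B_Q(\kappa'_v,\cdot)(C)\bigr).
\]
If $C$ is supported at one place $v$ and $C\in\varpi_v^\kappa T(\oo_v)$, then $H(\widetilde C;m)$ is the local coefficient $H(\kappa;m)$ for a suitable lift $\widetilde C$.
\end{theorem}

\begin{proof}
Since $\psi_m$ is generic, only the big cell contributes. Write an element of $G(\oo_S)$ in this cell as $\gamma=u^{-1}C^{-1}u_-$, with $u\in U(F)$ and $u_-\in U^-(F)$. Define $\zeta$ by $\iota(\gamma)=\zeta u^{-1}\widetilde C^{-1}u_-$. After unfolding, the double coset $B(\oo_S)\gamma U^-(\oo_S)$ contributes
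\[
\zeta^{-1}\psi_{m,S}(u_-)^{-1}\,\Lambda_{m,\widetilde C}(f)\prod|C_i|^{-2s_i},
\]
where $\psi_{m,S}$ is the $S$-component of $\psi_m$. Comparing rational lifts gives $\widetilde C^Su=\zeta^{-1}u_-(\gamma^S)^{-1}$ outside $S$. As $\psi_m$ is trivial on $U^-(F)$, it follows that $\zeta^{-1}\psi_{m,S}(u_-)^{-1}=\phi^S(\widetilde C^Su)$.

Fix $C$ modulo $T(\oo_S)$. By strong approximation for $U$ and $U^-$, the double cosets correspond bijectively to the classes $u\in U(\A^S)/(U(\A^S)\cap K^S)$ with $Cu\in U^-(\A^S)K^S$. Their contributions therefore add up to $H(\widetilde C;m)$, which vanishes unless the $C_i$ are $S$-integers.

The integral defining $H$ is a product of local integrals. Each of these, as a function on the local cover of $T$, is right invariant under $T(\oo_v)$ and equals $1$ at the identity. This proves the last assertion. It also proves the second, since at the places where $\kappa_v'\neq0$ we may move $C$ to the right of $C'$ by \eqref{eq:comm}.
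\end{proof}

Thus the Dirichlet series is determined by the $p$-parts $\CN(\mu)$. We now return to a fixed place.

\section{An Inductive Formula for the Whittaker Coefficients}\label{sec:ind}

For $I\subset\Delta$, let $\CN_I(\mu)$ be the $p$-part of the standard Levi subgroup with simple roots $I$, defined with the restricted cover. It depends only on the $\alpha(\mu)$ with $\alpha\in I$, and $\CN_\emptyset=1$. Everything in this Section applies, with the same proof, to any standard Levi subgroup in place of $G$.

Let $J\subset\Delta$ omit one simple root, and let $\omega$ be a positive integral multiple of the corresponding fundamental coweight. The Bruhat order on $W\omega$ is generated by the relations $\xi<s_\gamma\xi$ for $\gamma>0$ and $\gamma(\xi)>0$. Its least element is $\omega$.

A \emph{ray} is a continuous path $\pi\colon[0,\infty)\to V$ that starts at $\mu$, stays in the closed dominant chamber, and consists of finitely many linear pieces with velocities in $W\omega$, the last velocity being $\omega$. Thus $\pi(\tau)=\mu-\kappa(\pi)+\tau\omega$ for large $\tau$, which defines $\kappa(\pi)$. A \emph{break} is a time at which the velocity changes. The ray is \emph{strict} if $\pi(\tau)$ is strictly dominant for all but finitely many $\tau$.

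Fix a generic, strictly dominant $\eta\in V$. List the roots $\beta$ with $\beta(\omega)>0$ as $\beta_1,\dots,\beta_N$, in increasing order of $\beta(\eta)/\beta(\omega)$.

\begin{definition}\label{def:run}
Suppose that a strict ray has a break at time $\tau$ and position $y$, with incoming velocity $\xi'$ and outgoing velocity $\xi$. A \emph{run} starts with the longest $w\in W$ such that $w\omega=\xi$. It examines in order those $\beta=\beta_1,\dots,\beta_N$ for which $k=\tau\beta(\omega)$ is an integer. With $\gamma=w\beta$ for the current $w$, it acts as follows.
\begin{enumerate}
\item If $\gamma<0$, it does nothing.
\item If $\gamma=\alpha_i$ and $\alpha_i(y)=0$, it records $g_i(k)X^{k\gamma^\vee}$ and replaces $w$ by $s_\gamma w$. This is a \emph{forced fold}.
\item Otherwise, it either does nothing, or records $(q_wq_\gamma/q_{s_\gamma w})^{1/2}h_\gamma(k)X^{k\gamma^\vee}$ and replaces $w$ by $s_\gamma w$. The latter is a \emph{free fold}.
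\end{enumerate}
The \emph{factor} of the break is the sum, over the runs that end with $w\omega=\xi'$, of the product from left to right of the recorded terms. The \emph{weight} $\CG(\pi)$ of a strict ray is the product of the factors of its breaks, with later breaks to the left. A ray that is not strict has weight $0$.
\end{definition}

The factor of a break is a multiple of $X^{\tau(\xi-\xi')}$, so $\CG(\pi)$ is a multiple of $X^{\kappa(\pi)}$. The factor vanishes unless $\xi<\xi'$ and $\tau$ is \emph{critical}, meaning that some $\tau\beta_a(\omega)$ is an integer. A line with velocity different from $\omega$ eventually leaves the dominant chamber. Hence only finitely many rays have nonzero weight. For these rays, $\mu-\kappa(\pi)$ is strictly dominant with respect to $J$.

\begin{theorem}\label{thm:ind}
For every $n$ and $\mu$,
\[
\CN(\mu)=\sum_\pi\CN_J\bigl(\mu-\kappa(\pi)\bigr)\,\CG(\pi),
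\]
where the sum is over the rays of nonzero weight.
\end{theorem}

We prepare for the proof with two lemmas. The \emph{walls} in $V$ are the hyperplanes $\beta(z)=k$, with $\beta\in\Phi$ and $k\in\Z$. For $z\in V$, let $P_z$ be the parahoric subgroup generated by $T(\oo)$ and the groups $U_{\beta,\lceil-\beta(z)\rceil}$. Put $U_z=U\cap P_z$, and let $|U_z|$ be its volume. The element $\bt_\kappa\dot w$ conjugates $P_z$ to $P_{wz-\kappa}$. For dominant $z$, put
\[
\phi_z(g)=\int_{U_z}\phi(gu)\,du.
\]

\begin{lemma}\label{lem:inv}
Suppose that $z$ is dominant and that every wall containing $z$ passes through $0$. Let $M$ be the standard Levi subgroup whose roots are those vanishing at $z$. Then $\phi_z$ is right invariant under $M(\oo)$ and under each $U_{\beta,\lceil-\beta(z)\rceil}$. Moreover $\phi_z(\bt_\kappa\dot w)=0$ unless $\mu-\kappa+wz$ is strictly dominant.
\end{lemma}

\begin{proof}
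The group $P_z$ is the product of $M(\oo)$ and its pro-$p$ radical. The splittings over these two groups combine to a splitting over $P_z$, which agrees with that of $K$ on $P_z\cap K$. Since $z$ is dominant, the Iwahori factorization gives $P_z=U_z(P_z\cap K)$. So $\phi_z$ is a multiple of the average of $\phi$ over $P_z$, and is $P_z$-invariant. It also transforms on the left by $\psi_m$ under $U^-$. Thus $\phi_z(\bt_\kappa\dot w)\neq0$ forces $\psi_m$ to be trivial on $U^-\cap P_{wz-\kappa}$. Now apply \eqref{eq:cond}.
\end{proof}

For dominant $z$ lying on no wall, define
\[
\Psi_z(\kappa,w)=\left(\frac{q_w\,|U_{wz-\kappa}|}{|U_z|}\right)^{1/2}\phi_z(\bt_\kappa\dot w)\,X^\kappa.
\]
Since $|U_{z-\kappa}|/|U_z|=q^{-2\hgt\kappa}$, we have
\begin{equation}\label{eq:w=1}
\Psi_z(\kappa,1)=q^{-\hgt\kappa}\phi_z(\bt_\kappa)X^\kappa.
\end{equation}
If $z$ is in the fundamental alcove, then $\phi_z=\phi$ and $|U_{wz}|=q_w^{-1}$. In that case
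\begin{equation}\label{eq:init}
\Psi_z(0,w)=1,\qquad \Psi_z(\kappa,w)=0\quad(\kappa\ne0).
\end{equation}

\begin{lemma}\label{lem:cross}
Let $z^-$ and $z^+$ lie in adjacent dominant alcoves, with $\beta(z^-)<k<\beta(z^+)$ and $\beta>0$. Write $\Psi_\pm=\Psi_{z^\pm}$. Suppose that $\mu-\kappa+wz^+$ is dominant, and put $\gamma=w\beta$ and $e=\gamma(\mu-\kappa)+k$.
\begin{enumerate}
\item If $\gamma<0$, then $\Psi_+(\kappa,w)=\Psi_-(\kappa,w)$.
\item If $\gamma>0$ and $e=0$, then $\gamma$ is a simple root $\alpha_i$, and
\[
\Psi_+(\kappa,w)=g_i(k)X^{k\gamma^\vee}\,\Psi_-(\kappa-k\gamma^\vee,s_\gamma w).
\]
\item If $\gamma>0$ and $e\neq0$, then $e>0$, and
\[
\Psi_+(\kappa,w)=\Psi_-(\kappa,w)+\Bigl(\frac{q_wq_\gamma}{q_{s_\gamma w}}\Bigr)^{1/2}h_\gamma(k)X^{k\gamma^\vee}\,\Psi_-(\kappa-k\gamma^\vee,s_\gamma w).
\]
\end{enumerate}
Each pair $(\kappa',w')$ on a right-hand side has $\mu-\kappa'+w'z^-$ dominant.
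\end{lemma}

\begin{proof}
Put $c=q_{\beta,k}$, so that $|U_{z^+}|=c\,|U_{z^-}|$. Conjugating by $\dot w$ gives
\begin{equation}\label{eq:sum}
\phi_{z^+}(\bt_\kappa\dot w)=\sum_{u\in U_{\gamma,-k}/U_{\gamma,-k+1}}\phi_{z^-}(\bt_\kappa u\dot w).
\end{equation}
The alcoves containing $\mu-\kappa+wz^\pm$ are separated only by the wall $\gamma=e$. The ratio $|U_{wz^+-\kappa}|/|U_{wz^--\kappa}|$ is $c$ if $\gamma>0$, and $c^{-1}$ if $\gamma<0$.

Suppose that $\gamma<0$. Then $\bt_\kappa u\bt_\kappa^{-1}$ lies in $U^-\cap P_{wz^+-\kappa}$, on which $\psi_m$ is trivial by \eqref{eq:cond}. So \eqref{eq:sum} equals $c\,\phi_{z^-}(\bt_\kappa\dot w)$, which is (1).

Suppose that $\gamma>0$. The wall $\gamma=e$ bounds a dominant alcove from below. Hence $e\ge0$, and $e=0$ is possible only for simple $\gamma$. The term $u=1$ gives $\Psi_-(\kappa,w)$, which vanishes when $e=0$ by Lemma~\ref{lem:inv}. For the other terms we apply Lemma~\ref{lem:rank1}. As $\dot w^{-1}u''\dot w\in U_{-\beta,k}\subset P_{z^-}$, they add up to
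\[
\Bigl(\sum_u\zeta(u)\,\psi_m(\varpi^\kappa u'\varpi^{-\kappa})\Bigr)\,\phi_{z^-}\bigl(\bt_\kappa\bh_\gamma(\varpi^{-k})\dot s_\gamma\dot w\bigr).
\]
If $e>0$, the values of $\psi_m$ here are all $1$. This follows from \eqref{eq:cond} when $\gamma$ is simple, and is automatic otherwise. So the inner sum is $(q_\gamma c)^{1/2}h_\gamma(k)$. If $e=0$, then $c=q_\gamma$ and the inner sum is $q_\gamma g_i(k)$.

Put $\delta=k\gamma^\vee$. Whenever the inner sum is nonzero, $\bh_\gamma(\varpi^{-k})=\bs(-\delta)$, either because $\gamma$ is simple or by Lemma~\ref{lem:sign}. We have
\[
\bt_\kappa\bs(-\delta)=\epsilon^{D(\delta,\kappa-\delta)}\bt_{\kappa-\delta},\qquad X^\kappa=\epsilon^{D(\delta,\kappa-\delta)}X^\delta X^{\kappa-\delta},
\]
and the two signs cancel. Finally, $s_\gamma wz^--\kappa+\delta$ lies in the same alcove as $wz^+-\kappa$. The normalizing factors therefore contribute $(q_w/(c\,q_{s_\gamma w}))^{1/2}$. This gives (3), and also (2), because $q_{s_\gamma w}=q_\gamma q_w$ for simple $\gamma$. The last assertion holds because no wall of the dominant chamber is crossed in any of the three cases.
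\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
Let $M$ be the Levi subgroup with simple roots $J$. Put $z(\tau)=\tau\omega+\eta$, where $\eta$ is scaled to be as small as needed on the bounded range of $\tau$ under consideration.

Let $\tau>0$ be noncritical. Then $\phi_{z(\tau)}=\phi_{\tau\omega}$, and this function is right $M(\oo)$-invariant by Lemma~\ref{lem:inv}. If $\alpha\in J$ and $w\alpha>0$, then replacing $w$ by $ws_\alpha$ multiplies $q_w$ by $q_\alpha$ and divides $|U_{wz(\tau)-\kappa}|$ by $q_\alpha$. So $\Psi_{z(\tau)}(\kappa,w)$ depends only on $\kappa$ and $\xi=w\omega$, and we denote it by $\Psi_\tau(\kappa,\xi)$. By Lemma~\ref{lem:inv} it vanishes unless $\mu-\kappa+\tau\xi$ is strictly dominant. Both $\Psi_\tau(\kappa,\xi)$ and this dominance condition are constant between consecutive critical times.

We claim that $\Psi_\tau(\kappa,\xi)$ is the sum of the weights of the strict paths on $[0,\tau]$ that start at $\mu$ and arrive at $\mu-\kappa+\tau\xi$ with velocity $\xi$. Here weights are defined as for rays. Before the first critical time, this is \eqref{eq:init}.

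Let $\tau_0$ be critical, and let $\tau^-<\tau_0<\tau^+$ be close to it. We may assume that $\mu-\kappa+\tau^+\xi$ is strictly dominant, since otherwise both sides vanish. Put $y=\mu-\kappa+\tau_0\xi$. Going backward from $\tau^+$ to $\tau^-$, the point $z(\tau)$ crosses the walls $\beta_a=\tau_0\beta_a(\omega)$ for which this number is an integer. It does so in increasing order of $a$. Apply Lemma~\ref{lem:cross} at each crossing, starting from the longest $w$ with $w\omega=\xi$. The point $\mu-\kappa+\tau_0w\omega=y$ is unchanged by folding, so $e=\gamma(y)$ at every step. The three cases of the Lemma are then the three cases of Definition~\ref{def:run}.

Thus $\Psi_{\tau^+}(\kappa,\xi)$ is a sum over $\xi'$ of the terms $\Psi_{\tau^-}(\kappa-\tau_0(\xi-\xi'),\xi')$, each multiplied on the left by the sum over the runs from $\xi$ to $\xi'$. Such a term vanishes unless the incoming segment is strict. If it is strict and $\xi'=\xi$, then $y$ is strictly dominant, and the only run is the one without folds, which has value $1$. The claim follows by induction.

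Let $R$ be the unipotent radical of $MU$, and put $\phi_R(g)=\int_R\phi(gu)\,du$. For fixed $\kappa$ and large $\tau$, we have $\phi_{z(\tau)}(\bt_\kappa)=\phi_R(\bt_\kappa)$. By \eqref{eq:w=1} and the claim,
\begin{equation}\label{eq:branch}
q^{-\hgt\kappa}\phi_R(\bt_\kappa)X^\kappa=\sum_{\kappa(\pi)=\kappa}\CG(\pi).
\end{equation}
On $\widetilde M$, the function $\phi_R$ transforms by $\psi_m$ on the left and is right $M(\oo)$-invariant. By the Iwasawa decomposition,
\[
\phi_R(g)=\sum_{\kappa'}\phi_R(\bt_{\kappa'})\,\phi^M_{\mu-\kappa'}(\bt_{\kappa'}^{-1}g)\qquad(g\in\widetilde M).
\]
Here $\phi^M_{\mu-\kappa'}$ is the analogue of $\phi$ for $M$ and the character $u\mapsto\psi_m(\varpi^{\kappa'}u\varpi^{-\kappa'})$. This character has parameter $\mu-\kappa'$ and the same units $m_j^\circ$. Put $g=\bt_\kappa u$ and integrate over $u\in U\cap M$. The left side becomes $H(\kappa;m)$. Since $\bt_{\kappa'}^{-1}\bt_\kappa=\epsilon^{D(\kappa-\kappa',\kappa')}\bt_{\kappa-\kappa'}$, the Theorem now follows from \eqref{eq:branch}.
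\end{proof}

For a single simple root $\alpha=\alpha_i$, with $M=\alpha(\mu)$, the Theorem says that $\CN_{\{\alpha\}}(\mu)$ equals
\begin{equation}\label{eq:PM}
P_M=1+\sum_{0<k<M}h_\alpha(k)X^{k\alpha^\vee}+g_i(M)X^{M\alpha^\vee}.
\end{equation}

\section{The Crystal Graph Description}\label{sec:crystal}

Let $\CB(\mu)$ be the crystal of highest weight $\mu$ for the root system $\Phi^\vee$. Choose a chain $\Delta=I_0\supset I_1\supset\dots\supset I_r=\emptyset$ by deleting one simple root at a time. Let $\omega_a$ be the fundamental coweight, in the subsystem generated by $I_{a-1}$, of the root deleted at step $a$. We choose the chain so that each $\omega_a$ is minuscule. This is possible except at the first step in types $G_2$, $F_4$ and $E_8$, where we take $\omega_1$ to be the dominant short coroot.

Call a ray a \emph{Lakshmibai--Seshadri (LS) ray} if it satisfies the following condition at each break $\tau$. The outgoing and incoming velocities are joined by a chain of Bruhat covers $\xi=\xi_0<\xi_1<\dots<\xi_l=\xi'$, with $\xi_{a+1}=s_{\gamma_a}\xi_a$ and $\tau\gamma_a(\xi_a)\in\Z$. At an integral time this just says that $\xi<\xi'$.

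\begin{lemma}\label{lem:param}
The vertices $b\in\CB(\mu)$ correspond bijectively to the sequences $(\pi_1,\dots,\pi_r)$ in which $\pi_a$ is an LS ray for $I_{a-1}$ and $\omega_a$, starting at $\mu-\kappa(\pi_1)-\dots-\kappa(\pi_{a-1})$. Under this correspondence, $\wt b=\mu-\sum_a\kappa(\pi_a)$.
\end{lemma}

\begin{proof}
This use of the Kashiwara involution $*$ is as in \cite{KT}. By \cite[Proposition 8.2]{Ka1}, $\CB(\mu)$ is identified, compatibly with the string lengths $\varepsilon_i$, with the set of $b\in\CB(\infty)$ such that $\varepsilon_i(b^*)\le\alpha_i(\mu)$ for all $i$. So for large $L$, the involution maps the $I_1$-highest vertices of $\CB(\mu)$ bijectively onto the vertices $b'\in\CB(L\omega_1)$ with $\varepsilon_i(b')\le\alpha_i(\mu)$ for all $i$.

The crystal $\CB(L\omega_1)$ is realized by the LS paths of shape $L\omega_1$, and $-\varepsilon_i$ is the minimum of $\alpha_i$ along the path \cite{Li1,Ka2}. Translate these paths by $\mu$ and parametrize them by $[0,L]$. The inequalities then say that the path is dominant. For large $L$, we obtain exactly the initial segments of the LS rays. Hence the restriction of $\CB(\mu)$ to $I_1$ has one component, of highest weight $\mu-\kappa(\pi_1)$, for each LS ray $\pi_1$. Now induct on the rank.
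\end{proof}

If $\omega$ is minuscule, all critical times are integers, so every ray of nonzero weight is an LS ray. In this case we put $\pi^\flat=\pi$. In the three remaining cases we attach an LS ray $\pi^\flat$ to each $\pi$ of nonzero weight as follows.

The only root with $\beta(\omega)>1$ is the highest root, for which $\beta(\omega)=2$ and $\beta^\vee=\omega$. A break at a nonintegral time $\tau$ therefore has $\tau\in\frac12+\Z$, and it changes the velocity from $-\xi$ to $\xi$ for some positive short coroot $\xi$. There is at most one such break, because the velocities decrease. If there is none, put $\pi^\flat=\pi$. Otherwise let $y=\pi(\tau-\frac12)=\pi(\tau+\frac12)$, a point at which all roots take integral values.

Suppose that there is a short simple coroot $\alpha_i^\vee$ in the support of $\xi$ with $\alpha_i(y)\ge1$. Take the first one, and form $\pi^\flat$ by replacing the velocities $-\xi,\xi$ on $[\tau-\frac12,\tau+\frac12]$ by $-\alpha_i^\vee,\alpha_i^\vee$. If there is none, then the next Lemma shows that $\Phi=G_2$. In that case let $a$ and $b$ be the short and long simple coroots, and form $\pi^\flat$ by replacing $\pi$ on $[\tau-\frac12,\tau+\frac32]$ by two unit steps with velocities $a$ and $a+b$.

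\begin{lemma}\label{lem:round}
The path $\pi^\flat$ is a well-defined LS ray, and $\kappa(\pi^\flat)=\kappa(\pi)$.
\end{lemma}

\begin{proof}
Suppose that $\alpha_i^\vee$ exists. The point $y-\frac12\alpha_i^\vee$ is dominant, so $\pi^\flat$ is a ray. Its break at $\tau$ satisfies the LS condition. It remains to check that $\xi\le\alpha_i^\vee$ in the Bruhat order, since this also gives $-\alpha_i^\vee\le-\xi$. Let $\xi_1\neq\xi$ be a positive short coroot such that $\xi-\xi_1$ is a sum of simple coroots. As $\xi$ and $\xi_1$ have the same length, $\xi_1$ has negative inner product with $\xi-\xi_1$. So some $\alpha_j^\vee$ in the support of $\xi-\xi_1$ has $\alpha_j(\xi_1)=-1$, and then $\xi_1+\alpha_j^\vee=s_j\xi_1<\xi_1$. Starting from $\xi_1=\alpha_i^\vee$ and repeating, we reach $\xi$.

Next we examine when $\alpha_i^\vee$ exists. Since $\pi$ is strict, $\alpha_i(\xi)\ge0$ implies $\alpha_i(y)\ge1$. In type $E_8$, some simple coroot in the support of $\xi$ has $\alpha_i(\xi)>0$. In type $F_4$, the positive short coroots in Bourbaki's coordinates are the $e_j$ and the $\frac12(1,\pm1,\pm1,\pm1)$. We may use $e_4$ if the last coordinate of $\xi$ is nonnegative, and $\frac12(1,-1,-1,-1)$ otherwise.

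In type $G_2$, write $a=\alpha^\vee$ and $\omega=2a+b$. The only case left is $\xi=a+b$ with $\alpha(y)=0$. Then $y\neq\mu$, and strictness and the monotonicity of the velocities force $\pi$ to have velocity $-\omega$ before $\tau-\frac12$ and velocity $\omega$ after $\tau+\frac12$. The two new steps add up to $\omega$, so $\kappa$ is unchanged, and the new velocities $-\omega,a,a+b,\omega$ decrease. The other simple root $\alpha'$ vanishes on $\omega$, so $\alpha'(y+a)=\alpha'(\mu)-1\ge0$. Hence $\pi^\flat$ is dominant.
\end{proof}

For an LS ray $\pi$, let $\CG^\flat(\pi)$ be the sum of $\CG(\pi')$ over the rays $\pi'$ of nonzero weight with $(\pi')^\flat=\pi$. This is $\CG(\pi)$ in the minuscule case, and otherwise has at most one term for each positive short coroot. If $b\in\CB(\mu)$ corresponds to $(\pi_1,\dots,\pi_r)$, put
\[
\CG(b)=\CG(\pi_r)\cdots\CG(\pi_2)\,\CG^\flat(\pi_1).
\]
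The product is understood to be zero once a factor vanishes, reading from the right. It is a scalar multiple of $X^{\mu-\wt b}$. We can now state our main result.

\begin{theorem}\label{thm:crystal}
For every quasi-split group $G$ as in Section~\ref{sec:groups}, every $n\ge1$, every $v\notin S$ and every $m$,
\[
\sum_\kappa q^{-\hgt\kappa}H(\kappa;m)X^\kappa=\sum_{b\in\CB(\lambda+\rho)}\CG(b).
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:ind} to $I_0,I_1,\dots,I_{r-1}$ in turn. Group the rays of the first step according to $\pi^\flat$, using Lemma~\ref{lem:round}. By Lemma~\ref{lem:param}, the resulting terms are indexed by vertices of $\CB(\mu)$, and the remaining vertices have weight zero.
\end{proof}

\section{Unitary and Orthogonal Groups}\label{sec:BZL}

In this Section $\Phi$ is of type $B_r$ or $C_r$, and we evaluate the weights in closed form. This covers the unitary groups and the non-split even spin groups at the places where they do not split. At their other places Theorem~\ref{thm:crystal} applies.

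Write $\alpha_j=e_j-e_{j+1}$ for $j<r$, and $\alpha_r=e_r$ or $2e_r$. Write $\mu=(y_1,\dots,y_r)$ and put $y_{r+1}=0$. Let $t=q_{e_1-e_2}^{-1}$. For $c\in\frac12\Z$, let $h(c)=h_{e_1-e_2}(c)$ if $c$ is an integer, and $h(c)=0$ otherwise. For $c$ with $k=\alpha_r(ce_r)\in\Z$, let $h'(c)=h_{\alpha_r}(k)$ and $g'(c)=g_r(k)$. The values are listed below, where $[\,\cdot\,]$ is $1$ or $0$ according as the condition holds or fails.
\[
\begin{array}{l|c|c|c|c}
G&\Phi&t&h(c)/(1-t)&h'(c)\\\hline
\text{non-split }\mathrm{Spin}_{2r+2}&B_r&q^{-1}&[c\in n\Z]&(1-q^{-2})[c\in n\Z]\\
SU_{2r}&C_r&q^{-2}&[c\in n\Z]&(1-q^{-1})[2c\in n\Z]\\
SU_{2r+1}&C_r&q^{-2}&[c\in n\Z]&h_{\alpha_r}(2c)\text{ of type }SU_3\\
\mathrm{Spin}_{2r+1}&B_r&q^{-1}&[c\in n\Z]&(1-q^{-1})[2c\in n\Z]\\
Sp_{2r}&C_r&q^{-1}&[c\in\Z,\ 2c\in n\Z]&(1-q^{-1})[2c\in n\Z]
\end{array}
\]

A \emph{row} for $\mu$ is a sequence
\[
c_1\ge\dots\ge c_{r-1}\ge c_r\ge\bar c_{r-1}\ge\dots\ge\bar c_1\ge0
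\]
that satisfies the conditions below. Put $\bar c_r=c_r$ and $\bar c_0=0$, and define
\[
b_j=y_j-\bar c_j+\bar c_{j-1}\quad(1\le j\le r),\qquad a_{j+1}=b_{j+1}+c_j-c_{j+1}\quad(1\le j<r).
\]
We require that
\begin{equation}\label{eq:ineq}
b_j\ge y_{j+1}\quad(1\le j\le r),\qquad a_{j+1}\le b_j\quad(1\le j<r).
\end{equation}
The entry $\bar c_j$, respectively $c_j$, is \emph{boxed} if the first, respectively second, inequality is an equality. Both entries have \emph{label} $j$. A \emph{block} is a maximal string of equal entries, and it is \emph{symmetric} if it has the form $c_j,\dots,\bar c_j$. The middle entry alone may form a symmetric block. We require the entries to be integers, except that when $\Phi=C_r$ the entries of a symmetric block may lie in $\frac12\Z$.

A \emph{pattern} for $\mu$ is a row for $\mu$, followed by a pattern for $(a_2,\dots,a_r)$ with labels $2,\dots,r$. The inequalities \eqref{eq:ineq} are Littelmann's inequalities in type C \cite{Li2}. So for $\Phi=B_r$ these are the Berenstein--Zelevinsky--Littelmann patterns used in \cite{BeBrF,FZ}. For $\Phi=C_r$ they are such patterns for $2\mu$, divided by $2$.

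To a block $\mathfrak b$ with entries equal to $c>0$ we attach the number
\[
\gamma(\mathfrak b)=\begin{cases}
h(c)&\text{not symmetric, no entry boxed,}\\
h(c)+t^l\bigl(h'(c)-h(c)\bigr)&\text{symmetric of length $2l+1$, no entry boxed,}\\
g_j(c)&\text{a single boxed entry, of label $j<r$,}\\
g'(c)&\text{a single boxed entry, of label $r$,}\\
t^l\bigl(h'(c)-h(c)\bigr)&\text{symmetric of length $2l+1\ge3$,}\\
&\quad\text{with exactly the two end entries boxed,}\\
0&\text{otherwise.}
\end{cases}
\]
Let $\delta(\mathfrak b)$ be the sum, over the entries of $\mathfrak b$, of $c(e_j-e_{j+1})$ for label $j<r$ and $2ce_r$ for label $r$. For a pattern $\Gamma$, put
\[
\CG(\Gamma)=\prod_{\mathfrak b}\gamma(\mathfrak b)X^{\delta(\mathfrak b)}.
\]
The product runs over the nonzero blocks, from the bottom row to the top and from left to right in each row. The order is immaterial when $\epsilon=1$.

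\begin{theorem}\label{thm:BZL}
For each of the five families above and every $n$,
\[
\CN(\mu)=\sum_\Gamma\CG(\Gamma),
\]
where the sum is over the patterns for $\mu$.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:ind} with $\omega=e_1$ and induct on $r$. It suffices to match rays with rows, and the factors of breaks with the terms $\gamma(\mathfrak b)X^{\delta(\mathfrak b)}$.

\emph{Step 1: rays and rows.} The Bruhat order on $W\omega$ is the chain
\[
e_1<\dots<e_r<-e_r<\dots<-e_1.
\]
A path with decreasing velocities is therefore described by a weakly decreasing sequence of times. It has velocity $-e_j$ on $[\bar c_{j-1},\bar c_j]$, velocity $e_{j+1}$ on $[c_{j+1},c_j]$, and velocity $e_1$ after $c_1$. Its position at time $c_r$ is $(b_1,\dots,b_r)$, and its last $r-1$ coordinates end at $(a_2,\dots,a_r)$. The path is dominant exactly when \eqref{eq:ineq} holds.

The nonzero blocks are the breaks, and $\delta(\mathfrak b)=c(\xi-\xi')$ for incoming and outgoing velocities $\xi'$ and $\xi$. Symmetric blocks are the breaks with $\xi'=-\xi$. At a nonintegral time a run examines only the root $2e_1$, which occurs only for $\Phi=C_r$. This accounts for the integrality conditions on rows.

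An entry $c$ of label $j$ is boxed exactly when $\alpha_j(\pi(c))=0$. Suppose that the path is strictly dominant just before time $c$, and that $\pi(c)$ lies on a wall of the chamber. As only one coordinate is moving, there is only one such wall, say $\alpha_j=0$, and the rightmost entry of the block is boxed and has label $j$. The path re-enters the open chamber exactly when $\alpha_j(\xi)>0$. For $j<r$ this leaves the possibilities
\begin{equation}\label{eq:three}
(\xi',\xi)=(-e_j,-e_{j+1}),\quad(e_{j+1},e_j),\quad(-e_j,e_j),
\end{equation}
and for $j=r$ it leaves $(-e_r,e_r)$. So the ray is strict exactly when none of its blocks falls under the last case in the definition of $\gamma(\mathfrak b)$.

\emph{Step 2: the possible runs.} Represent $w$ by the word $(we_1,\dots,we_r,-we_r,\dots,-we_1)$. For the longest $w$ with $we_1=\xi$, this word consists of $\xi$, then the letters other than $\pm\xi$ in decreasing order, then $-\xi$. The roots are examined in the order
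\[
e_1-e_2,\ \dots,\ e_1-e_r,\ \ e_1\text{ (or $2e_1$)},\ \ e_1+e_r,\ \dots,\ e_1+e_2.
\]
Thus the first letter is compared with the letters in positions $2,\dots,r$, then $2r$, then $r+1,\dots,2r-1$. A fold is possible when the other letter is larger. It exchanges the two letters, and also their negatives.

After one fold, every letter still to be examined is smaller than the first, with one exception. If $\xi=e_j$ was exchanged with $-e_i$ for some $i>j$, then $-e_j$ is met later. Hence there is one run with a single fold for each $\xi'>\xi$. The only other runs that fold are
\[
e_j\to-e_i\to-e_j\qquad(j<i\le r).
\]

\emph{Step 3: the powers of $t$.} Let $\ell_2$ be the number of negative letters among $we_1,\dots,we_r$. The word has $2\ell_1+\ell_2$ inversions, where $q_w=t^{-\ell_1}q_{\alpha_r}^{\ell_2}$. Transposing an increasing pair of letters adds $1+2\nu$ inversions, where $\nu$ counts the letters between them in both position and value.

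A single fold with $\xi'\neq-\xi$ consists of two transpositions with $\nu=0$, and it leaves $\ell_2$ unchanged. So the square root in Definition~\ref{def:run} is $1$.

The single fold $e_j\to-e_j$ is one transposition with $\nu=2(r-j)$. It raises $\ell_1$ by $2(r-j)$ and $\ell_2$ by $1$, so the square root is $t^{r-j}$.

The run through $-e_i$ has the same effect as changing the sign of $e_j$ and then that of $e_i$. The second change lowers $\ell_1$ by $2(r-i)$ and $\ell_2$ by $1$. So the product of its two square roots is $t^{i-j-1}$. Its first fold is free, so by Lemma~\ref{lem:sign} its two monomials multiply without a sign whenever it contributes.

\emph{Step 4: the factors.} Write $h=h(c)$ and $h'=h'(c)$. Either $h=0$, or $h=1-t$ and $g_j(c)=-t$ for $j<r$. Suppose first that the break is in the open chamber. If $\xi'\ne-\xi$, the factor is $h$. If $\xi=e_j=-\xi'$ and $l=r-j$, it is
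\[
t^lh'+h^2(1+t+\dots+t^{l-1})=h+t^l(h'-h).
\]
Now suppose that the break lies on the wall $\alpha_j=0$. For $j=r$, and in the first two cases of \eqref{eq:three}, there is a single forced fold, which gives $g'(c)$ or $g_j(c)$. In the third case of \eqref{eq:three}, the run through $-e_{j+1}$ ends with a forced fold, and the other runs are unchanged. The factor is
\[
t^lh'+h\,g_j(c)+h^2(t+\dots+t^{l-1})=t^l(h'-h).
\]
These are the values $\gamma(\mathfrak b)$.
\end{proof}

Take $G=\mathrm{Spin}_{2r+1}$, $n$ odd and $m_i^\circ=1$. Then $\epsilon=1$ and $h'=h$, so the terms involving $t^l$ disappear. Call an entry circled if it is zero or equals its right neighbor. A block now has weight zero if one of its circled entries is boxed. Otherwise a nonzero block receives from its rightmost entry the factor $h(c)$, $q^{-1}\gs(c)$, or, for a boxed middle entry, $q^{-1}\gs(2c)$. Since $\hgt\kappa$ is the sum of the entries, $q^{\hgt\kappa}\CG(\Gamma)$ is term by term the weight of Beineke, Brubaker and Frechette. Thus Theorem~\ref{thm:BZL} recovers the main formula of \cite{FZ}.

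\begin{example}
For $SU_3$, $n=1$ and $l_1=0$, the formula gives
\[
1+(q^{-1}-q^{-2})X-q^{-3}X^2=(1-q^{-2}X)(1+q^{-1}X),\qquad X=X^{\alpha_1^\vee},
\]
in agreement with the Casselman--Shalika formula.

For the non-split $\mathrm{Spin}_6$, $n=1$ and $\mu=(2,1)$, that formula predicts
\[
(1-tX^{e_1-e_2})(1-tX^{e_1+e_2})(1-t^2X^{2e_1})(1-t^2X^{2e_2}),
\]
in which the coefficient of $X^{2e_1}$ is zero. Two patterns have this weight. Their top rows are $(2,1,0)$ and $(1,1,1)$, and their second rows are $0$. They contribute $-t^2(1-t)$ and $t(t-t^2)$, which cancel. The second pattern has an entry that is both boxed and circled, so the rule of \cite{BeBrF} would discard it.
\end{example}

\section{The Stable Case}\label{sec:stable}

We return to an arbitrary $G$ and take $m_i=\varpi^{l_i}$. For $\alpha\in W\alpha_i$, write $g_\alpha=g_i$. Brubaker, Bump and Friedberg \cite{BBF1} predicted, for split groups and large $n$, that the $p$-part has exactly one term for each element of the Weyl group. We determine the precise range in which this holds.

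\begin{theorem}\label{thm:stable}
For every $n$ and every $w\in W$,
\[
H(\mu-w\mu;m)=\pm\,q^{\hgt(\mu-w\mu)}\prod_{\alpha>0,\ w\alpha<0}g_\alpha\bigl(\alpha(\mu)\bigr),
\]
and the sign is $+$ if $\epsilon=1$. All other coefficients $H(\kappa;m)$ vanish if and only if $\alpha(\mu)\le n_\alpha$ for every positive root $\alpha$.
\end{theorem}

\begin{proof}
Fix $\kappa$. Take $z$ so deep in the dominant chamber that $\phi_z(\bt_\kappa)=H(\kappa;m)$ and $\mu-\kappa+z$ is dominant. Move $z$ back to the fundamental alcove along a generic segment, applying Lemma~\ref{lem:cross} at each wall. A fold replaces $\nu=\mu-\kappa$ by $\nu'=\nu+k\gamma^\vee$, and $\gamma(\nu')=k+e$. For a forced fold, $\nu=s_\gamma\nu'$. For a free fold of nonzero weight,
\[
n_\gamma\le k<\gamma(\nu')\qquad\text{and hence}\qquad\|\nu\|<\|\nu'\|
\]
in a $W$-invariant norm. By \eqref{eq:init}, a nonzero term ends at $\mu$. So $H(\kappa;m)=0$ if $\|\mu-\kappa\|>\|\mu\|$.

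If $\kappa=\mu-w\mu$, only forced folds can occur. The point $\mu-\kappa'+w'z$ attached to the current pair $(\kappa',w')$ is then the dominant conjugate of $w\mu+z$. A fold occurs when $z$ crosses a wall $\beta=-\beta(w\mu)$ with $\beta>0$ and $\beta(w\mu)<0$. The process ends with $\kappa'=0$, because $\mu$ is regular. Putting $\alpha=-w^{-1}\beta$ gives the stated product, which is nonzero.

Suppose that $\alpha(\mu)\le n_\alpha$ for all $\alpha>0$. The last free fold in a nonzero term would have $\nu'\in W\mu$ and $\gamma(\nu')>n_\gamma$, which is impossible. So no other coefficients occur.

Conversely, suppose that the inequality fails. Then there are $\nu\in W\mu$ and a simple root $\alpha$ such that $M=\alpha(\nu)$ exceeds $d=n_\alpha$. Apply Theorem~\ref{thm:ind} repeatedly, keeping $\alpha$ until last. This writes $\CN(\mu)$ as a linear combination of terms $P_{\alpha(\nu')}X^{\mu-\nu'}$ with $\alpha(\nu')>0$, where $P$ is given by \eqref{eq:PM}. Consider the part with $\nu'\in\nu+\Z\alpha^\vee$. By the norm bound above, it has the form
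\[
\Bigl(\sum_{0\le j<M/2}a_jP_{M-2j}X^{j\alpha^\vee}\Bigr)X^{\mu-\nu},
\]
and $a_0\ne0$ by the first assertion. Only two points of this line lie in $W\mu$. It therefore suffices to show that, for some $0<j<M$, the coefficient of $X^{j\alpha^\vee}$ in the bracket is nonzero.

Assume that they all vanish. Since $h_\alpha(k)=0$ for $0<k<d$, we find successively that $a_j=0$ for $0<j<\min(d,M/2)$. If $M\le2d$, then the coefficient at $j=d$ is $a_0h_\alpha(d)\ne0$, a contradiction.

If $M>2d$, that coefficient gives $a_d=-a_0h_\alpha(d)$. Choose $0<j\le d$ with $j\equiv M\pmod d$. The coefficient at $M-j$ is
\[
\begin{cases}a_0h_\alpha(M-j)&\text{if }j<d,\\ a_0h_\alpha(M-d)\pm a_d\,g_\alpha(M-2d)&\text{if }j=d.\end{cases}
\]
The formulas of Section~\ref{sec:groups} give $|h_\alpha(M-j)|\ge|h_\alpha(d)|>0$ and $|g_\alpha|<1$. So this coefficient is nonzero, again a contradiction.
\end{proof}

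For the split group $\mathrm{Spin}_{2r+1}$ and even $n$, the condition reads $n\ge2\sum_i\mu_i$, where the $\mu_i$ are the integers $l_j+1$. The sufficient condition used in \cite[\S9]{FZ} is $n\ge2\mu_1+4\sum_{i\ge2}\mu_i$.

\end{document}
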